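\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Osh}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\ee}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[GCD at almost all $S$-unit points]{Greatest common divisors at almost all $S$-unit points and consequences for linear recurrence sequences}
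\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the greatest common divisor of two coprime polynomials, evaluated at a random $S$-unit point of large height, is bounded in probability outside $S$ and has a limiting distribution. This holds over every number field, in any number of variables, and for every infinite group of $S$-units, including those of rank one. The estimate is uniform for moving polynomials: if their coefficients have height at most $H$, the logarithmic greatest common divisor is typically $\mathrm O(\sqrt H)$, and the square root is optimal. As an application, $\gcd(F(m),G(n))$ has a limiting distribution for any two non-degenerate binary recurrences whose roots have no common prime factor.
\end{abstract}
\maketitle

\section{Introduction}

Bugeaud, Corvaja and Zannier \cite{BCZ} showed that $\log\gcd(a^m-1,b^m-1)=\mathrm o(m)$ for multiplicatively independent integers $a$ and $b$. Corvaja and Zannier \cite{CZ05} extended this to polynomials in two $S$-units, and Levin to any number of variables.

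\begin{theorem}[{\cite[Theorem 1.1]{Levin}}]\label{levin}
Let $\Gamma\subset\mathbb G_m^n(\overline\QQ)$ be finitely generated, and let $f,g$ be nonconstant coprime polynomials over $\overline\QQ$, not both zero at the origin. For every $\epsilon>0$, we have
$\log\gcd(f(\uu),g(\uu))<\epsilon\max_ih(u_i)$
for all $\uu\in\Gamma$ outside finitely many translates of proper algebraic subgroups.
\end{theorem}

Here, for $a,b$ in a number field $\kk$,
$$\log\gcd(a,b):=-\sum_{v\in M_\kk}\min\{0,\log\max\{|a|_v,|b|_v\}\},$$
which we take to be $+\infty$ if $a=b=0$. Grieve and Wang \cite{GW} allowed $f$ and $g$ to move, with height $\mathrm o(\max_ih(u_i))$, and applied this to linear recurrences. Further extensions are in \cite{Xiao} and \cite{NR}.

These bounds are proportional to the height of the point. So is the error term in Vojta's conjecture, which Silverman \cite{Silverman} connected with the subject and whose proof has recently been announced \cite{OpenAI}. Much more is expected at a typical point. For instance, Ailon and Rudnick \cite{AR} conjecture that $\gcd(2^m-1,3^m-1)=1$ infinitely often.

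Our purpose is to prove a bound, for most points, in which the height of the point does not appear. Call a finitely generated group $\Gamma\subset(\kk^\times)^n$ \emph{axial} if, for each $i$, it contains a point of infinite order whose coordinates other than the $i$th equal $1$. The main example is the group $(\Osh_{\kk,S}^\times)^n$ considered in \cite{GW}, whenever it is infinite. Another is any product $\langle a_1\rangle\times\dots\times\langle a_n\rangle$ of infinite cyclic groups. Put
$$\Gamma(N):=\{\uu\in\Gamma:\max_ih(u_i)\leq N\}.$$

\begin{theorem}\label{main}
Let $\Gamma\subset(\kk^\times)^n$ be axial and let $d\geq1$. There is a constant $C=C(\kk,\Gamma,d)$ with the following property. Let $f,g\in\kk[x_1,\dots,x_n]$ be coprime, of degree at most $d$, with $f(0)=1$. Suppose that all their coefficients have height at most $H$, where $H\geq4$. Then, for all $T\geq1$ and $N\geq\max\{T,\sqrt H\}$,
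$$\#\left\{\uu\in\Gamma(N):\log\gcd(f(\uu),g(\uu))>T\sqrt H\right\}\leq C\,T^{-1/13}\,\#\Gamma(N).$$
\end{theorem}

Thus, for an axial group and outside a set of density zero, the bound in Theorem \ref{levin} can be replaced by any function of the height that tends to infinity. If $f$ and $g$ move with $N$, the bound $\epsilon\max_ih(u_i)$ still holds for almost all $\uu\in\Gamma(N)$ whenever $H=\mathrm o(N^2)$. This reaches well past the slow growth condition $H=\mathrm o(N)$ of \cite{GW}, although there the targets may depend on the individual point.

The square root cannot be improved, however large $N$ is.

\begin{example}
Let $\Gamma=\langle2\rangle^2$ and let $y$ be a large integer. Since $\varphi(l)/l$ has mean $6/\pi^2$, at least $y/5$ integers $l\in(y,2y]$ satisfy $\varphi(l)\geq l/2$. For such $l$, let $q_l$ be the largest divisor of $2^l-1$ that is prime to all $2^j-1$ with $1\leq j<l$. The $q_l$ are pairwise coprime, and $q_l\geq\Phi_l(2)/l\geq 2^{\varphi(l)-2}/l\geq\exp(y/4)$.

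If classes $r_l\bmod l$ are chosen at random, a given integer lies in one of them with probability at least $1-\exp(-1/10)>0.09$. So, given $N$, some choice covers $9\%$ of the integers $m$ with $h(2^m)\leq N$. Put $Q=\prod q_l$, choose $0<s<Q$ with $s2^{r_l}\equiv1\bmod q_l$ for all $l$, and let
$$f=1-sx_1,\qquad g=1-sx_1+Qx_2,\qquad H=2y^2.$$
Then $\log\gcd(f(\uu),g(\uu))\geq\sqrt H/6$ on at least $9\%$ of $\Gamma(N)$.
\end{example}

For fixed polynomials we obtain the analogue, for $S$-units, of the geometric sieve of Ekedahl \cite{Ekedahl} and Poonen \cite{Poonen}. Densities in $\Gamma$ are taken with respect to the sets $\Gamma(N)$.

\begin{theorem}\label{law}
Let $\Gamma\subset(\Osh_{\kk,S}^\times)^n$ be axial, and let $f,g\in\Osh_{\kk,S}[x_1,\dots,x_n]$ be coprime over $\kk$. For each nonzero ideal $\dd$ of $\Osh_{\kk,S}$, the set of $\uu\in\Gamma$ for which $f(\uu)$ and $g(\uu)$ generate $\dd$ has a density $\delta(\dd)$. Moreover,
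$$\sum_\dd\delta(\dd)=1\qquad\text{and}\qquad\delta(\dd)=\lim_{j\to\infty}\delta_j(\dd),$$
where $\delta_j(\dd)$ is the proportion of $\uu$, in the finite group $\Gamma\bmod j!$, for which $f(\uu)$, $g(\uu)$ and $j!$ generate $\dd$.
\end{theorem}

In particular, once finitely many further primes are inverted, $f(\uu)$ and $g(\uu)$ are coprime on a subset of $\Gamma$ whose density is as close to $1$ as we please. This is a statement of Ailon--Rudnick type for arbitrary coprime polynomials. Inverting primes can be necessary even when no congruence forbids coprimality.

\begin{example}
Let $\Gamma=\langle2\rangle^2$, $f=(x_1+1)(x_2+1)$ and $g=x_1^2+x_2^2-2$. The values at $(1,1)$ are coprime in $\ZZ[1/2]$. If $(m_1,m_2)\neq(0,0)$, let $2^t$ be the largest power of $2$ dividing both entries. Modulo $2^{2^t}+1$, the point $(2^{m_1},2^{m_2})$ is $(-1,-1)$, $(1,-1)$ or $(-1,1)$, where both polynomials vanish. So coprime values occur exactly once.
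\end{example}

We turn to recurrences. By an \emph{integer recurrence} we mean a sequence of integers $F(m)=\sum_ic_i\alpha_i^m$, where the $c_i$ are nonzero algebraic numbers and the \emph{roots} $\alpha_i$ are distinct nonzero algebraic integers. It is \emph{non-degenerate} if no ratio of distinct roots is a root of unity. The results of \cite{Luca}, \cite{Levin}, \cite{GW} and \cite{Xiao} bound $\log\gcd(F(m),G(n))$ by $\epsilon\max\{m,n\}$, apart from exceptional pairs. In the following cases we obtain its distribution.

\begin{theorem}\label{rec}
The following two assertions hold.
\begin{enumerate}
\item[(i)] Let $F$ and $G$ be non-degenerate integer recurrences such that no prime ideal divides all the roots of both. Suppose that, for each of them, the ratios of the roots generate a group of rank one. Then, for each $D\geq1$, the pairs $(m,n)\in\mathbb N^2$ with $\gcd(F(m),G(n))=D$ have a natural density, and these densities sum to $1$.
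\item[(ii)] Let $F_1,\dots,F_n$ be non-degenerate integer recurrences, the roots of each generating a group of rank one. Let $M\in\ZZ$ be the product of all their roots, and let $f,g\in\ZZ[x_1,\dots,x_n]$ be coprime over $\QQ$. Then the prime-to-$M$ part of
$$\gcd\bigl(f(F_1(m_1),\dots,F_n(m_n)),\ g(F_1(m_1),\dots,F_n(m_n))\bigr)$$
has a limiting distribution on $\mathbb N^n$, in the same sense.
\end{enumerate}
\end{theorem}

The rank condition in (i) is automatic for binary recurrences, and $F=G$ is allowed. Part (ii) applies to polynomials in Fibonacci numbers, where $M=\pm1$, and to sums of a fixed number of powers of $2$.

Our results do not improve the known bounds at individual points. They also do not cover cyclic subgroups of $\mathbb G_m^2$, so the Ailon--Rudnick conjecture itself remains open.

The proof uses neither the Subspace Theorem nor Vojta's conjecture. As in \cite{Ekedahl} and \cite{Poonen}, we eliminate a variable and count the large prime factors of a resultant. The difficulty lies with primes modulo which a coordinate has small order. When the axes have rank one, the elementary bound for the effect of primes of order between $D$ and $2D$ is $\mathrm O(1/\log D)$, whose sum over dyadic $D$ diverges. We therefore divide the factors of the resultant into three classes. For a factor which is not a union of cosets, we gain a power of $D$ from the characteristic $p$ gcd theorem of Corvaja and Zannier \cite{CZ13}. For cosets involving two independent numbers, we gain a power from the pigeonhole argument of Matthews \cite{Matthews}. For the remaining cosets, we gain a power of $\log D$ from a fractional moment of the divisor function, a device familiar from the study of divisors in intervals \cite{HT}.

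Section \ref{prelim} collects background. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorems \ref{law} and \ref{rec} in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

Fix an axial group $\Gamma$, and points $\ba_i=(1,\dots,a_i,\dots,1)\in\Gamma$ of infinite order for $1\leq i\leq n$. Fix a finite set $S$ of places, containing the archimedean ones, with $\Gamma\subset(\Osh_{\kk,S}^\times)^n$. The letter $\pp$ denotes a prime outside $S$, and $|\pp|$ is its norm. In Sections \ref{prelim} and \ref{proofmain}, implied constants depend only on these data and on $d$. Coprime polynomials are understood to be nonzero.

\subsection{Heights and controlled polynomials}
As in \cite{GW}, the $|\cdot|_v$ satisfy the product formula with multiplicity one, and $h(x)=\sum_v\log\max\{1,|x|_v\}$. Thus
\begin{equation}\label{mass}
\sum_\pp|\ord_\pp x|\log|\pp|\leq2h(x)\qquad(x\in\kk^\times).
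\end{equation}
For a polynomial $R$, let $\ord_\pp R$ be the least valuation of a coefficient. This is additive in $R$, by Gauss's lemma.

A polynomial is \emph{controlled} if it has degree $\mathrm O(1)$ and coefficients of height $\mathrm O(H)$. We perform only boundedly many operations on such polynomials, so the constants remain uniform. A \emph{small weight} is a family of integers $b_\pp\geq0$ with $\sum b_\pp\log|\pp|\ll H$. It is supported on $\mathrm O(H)$ primes. By \eqref{mass}, $|\ord_\pp R|$ is a small weight if $R\neq0$ is controlled.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(i)] A nonzero controlled polynomial is a constant times a product of controlled irreducible polynomials.
\item[(ii)] Let $R_1,\dots,R_l$ be boundedly many controlled polynomials, not all zero. They have two nonzero linear combinations $R',R''$, with bounded integer coefficients, whose common irreducible factors are those of all the $R_j$.
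\item[(iii)] If none of these common factors involves the variable $x$, then $\sum A_jR_j=Q$ for some controlled $A_j$ and some controlled $Q\neq0$ not involving $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), normalize each factor to have a coefficient $1$. The projective height of polynomials of bounded degree is nonnegative and, by Gelfond's inequality \cite[Theorem 1.6.13]{BG}, additive up to $\mathrm O(1)$.

For (ii), let $R'$ be any nonzero $R_j$. If an irreducible factor of $R'$ does not divide every $R_j$, it divides $\sum c_jR_j$ only when $(c_j)$ lies in a proper subspace. Boundedly many proper subspaces miss some bounded integer vector, and this gives $R''$.

For (iii), take $Q=R'$ or $R''$ if one of them is free of $x$, and their resultant in $x$ otherwise.
\end{proof}

\subsection{Multiplicative orders}
For a prime power $\qq=\pp^t$, put $\Lambda(\qq)=\log|\pp|$. Let $\tau_i(\qq)$ be the order of $a_i$ modulo $\qq$, and let $\tau(\qq)=\min_i\tau_i(\qq)$. Applying \eqref{mass} to $a_i^l-1$, and using $|\pp|>\tau_i(\pp)$, we get
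\begin{equation}\label{order1}
\sum_{\tau_i(\qq)=l}\Lambda(\qq)\ll l,\qquad \#\{\pp:\tau_i(\pp)=l\}\ll\frac l{\log2l},\qquad t\log|\pp|\ll\tau(\pp^t).
\end{equation}
Summing over $l$ gives, for $D\geq2$,
\begin{equation}\label{order2}
\#\{\pp:\tau(\pp)\leq D\}\ll\frac{D^2}{\log D},\qquad\sum_{\tau(\qq)\leq D}\frac{\Lambda(\qq)}{\tau(\qq)}\ll D,\qquad\sum_{\tau(\qq)\leq D}\frac{\Lambda(\qq)}{\tau(\qq)^2}\ll\log D.
\end{equation}

\begin{lemma}[cf.\ \cite{Matthews}]\label{matthews}
Let $\kk'/\kk$ have bounded degree, and let $\alpha,\beta\in\kk'^\times$ be multiplicatively independent, of height $\mathrm O(H)$. For $X\geq1$, there are $\mathrm O(HX^{3/2})$ primes of $\kk'$ modulo which $\alpha,\beta$ are units generating a group of order at most $X$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, such a prime divides $\alpha^i\beta^j-1$ for some $(i,j)\neq(0,0)$ with $|i|,|j|\leq\sqrt X$. These are $\mathrm O(X)$ nonzero numbers of height $\mathrm O(H\sqrt X)$.
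\end{proof}

\begin{theorem}[{\cite[Theorem 2]{CZ13}}]\label{CZ}
Let $X$ be a smooth projective irreducible curve of genus $g_X$ over $\overline{\mathbb F}_p$. Let $u,v$ be rational functions on $X$ with nonzero differentials, multiplicatively independent modulo constants. Let $\Sigma$ be the set of their zeros and poles, and put $\chi=\#\Sigma+2g_X-2$. Then
$$\sum_{P\notin\Sigma}\min\{\ord_P(1-u),\ord_P(1-v)\}\leq\max\left\{3(2\chi\deg u\deg v)^{1/3},\ \frac{12\deg u\deg v}p\right\}.$$
\end{theorem}

Let $X\subset\mathbb G_m^2$ be a curve over $\overline{\mathbb F}_p$ whose degree is $\mathrm O(1)$ and less than $p$. Suppose that no component of $X$ is a translate of a subtorus, and let $l_1,l_2$ be prime to $p$. Applying Theorem \ref{CZ} to $x_1^{l_1}$ and $x_2^{l_2}$, on the smooth model of each component, gives
\begin{equation}\label{CZcount}
\#\{(x_1,x_2)\in X:x_1^{l_1}=x_2^{l_2}=1\}\ll(l_1l_2)^{1/3}+l_1l_2/p.
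\end{equation}

\subsection{Random points}\label{random}
Extend $\ba_1,\dots,\ba_n$ to a basis $\ba_1,\dots,\ba_r$ of a free subgroup of finite index in $\Gamma$, and fix representatives of its cosets. For an integer $N\geq2$, let
$$\uu=\gamma\,\ba_1^{m_1}\cdots\ba_r^{m_r},$$
where the representative $\gamma$ and the integers $m_j\in[-N,N]$ are independent and uniformly distributed. Write $\PP$ and $\EE$ for probability and expectation, and $B(N)$ for the set of these points. For $i\leq n$, the variable $m_i$ affects only the coordinate $u_i$.

The logarithmic embedding shows that $\max_ih(u_i)$ extends to a norm on $\Gamma\otimes\mathbb R$. Hence $\#\Gamma(N)\sim cN^r$ with $c>0$, and the cosets of a subgroup of finite index all have the same density. Also $\Gamma(N)\subset B(N')$ for an integer $N'$ with $N\leq N'\ll N$. So it suffices to prove Theorem \ref{main} with $B(N)$ in place of $\Gamma(N)$. We put
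$$\tau^*(\qq):=\min\{\tau(\qq),N\}.$$

\section{Proof of Theorem \ref{main}}\label{proofmain}

Throughout this section, $f$ and $g$ are coprime, of degree at most $d$, with coefficients of height at most $H$, where $4\leq H\leq N^2$. Some coefficient of $f$ equals $1$. Put
$$\mu_\pp:=\max\{0,\min\{\ord_\pp f(\uu),\ord_\pp g(\uu)\}\},\qquad G_y:=\sum_{\tau(\pp)\leq y}\mu_\pp\log|\pp|.$$
Thus $G_\infty$ is the contribution to $\log\gcd(f(\uu),g(\uu))$ of the places outside $S$.

\subsection{Reduction to two key theorems}
The first key theorem bounds the size of the contribution of primes of small order. The second shows that primes of large order rarely contribute at all.

\begin{theorem}\label{keyA}
There is an event $\Omega$, with $\PP[\Omega]=1-\mathrm O(1/N)$, such that
$$\EE[\mathbf 1_\Omega G_y]\ll\sqrt H+\log\min\{y,N\}\qquad(2\leq y\leq\infty).$$
\end{theorem}

\begin{theorem}\label{keyB}
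If $H^8\leq y\leq N$, then
$$\PP[\mu_\pp>0\text{ for some }\pp\text{ with }\tau(\pp)>y]\ll(\log y)^{-1/12}.$$
\end{theorem}

For the places in $S$, Liouville's inequality is enough.

\begin{lemma}\label{inS}
If $f(0)=1$, $v\in S$ and $T>0$, then $\PP[\log|f(\uu)|_v<-T]\ll1/T+1/N$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Put $z_i=f(u_1,\dots,u_i,0,\dots,0)$, so that $z_0=1$. If the event occurs, there is an $i$ with $z_{i-1}\neq0$ and $\log|z_i/z_{i-1}|_v<-T/n$.

Fix all the random variables except $m_i$, and extend $v$ to $\overline\kk$. Then $z_i/z_{i-1}=\prod_{l\leq d}(1-\rho_lu_i)$ with fixed $\rho_l\in\overline\kk$, and some factor is less than $\eta=\exp(-T/nd)$ at $v$. If two values $m\neq m'$ of $m_i$ have this property for the same factor, then $|a_i^{m-m'}-1|_v\ll\eta$. Since $h(a_i^{m-m'}-1)\ll|m-m'|$, this forces $|m-m'|\gg T$. Hence $\mathrm O(1+N/T)$ values of $m_i$ are possible.
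\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\leq T\leq N$ and put $y=\exp(8T^{12/13}\sqrt H)\geq H^8$. If $y\geq N$, then Theorem \ref{keyA} gives $\EE[\mathbf 1_\Omega G_\infty]\ll T^{12/13}\sqrt H$. If $y<N$, it gives the same bound for $G_y$, and Theorem \ref{keyB} shows that $G_\infty=G_y$ outside an event of probability $\mathrm O(T^{-1/13})$. In both cases Markov's inequality yields
\begin{equation}\label{finitepart}
\PP[G_\infty>T\sqrt H/2]\ll T^{-1/13}.
\end{equation}
If $f(0)=1$, then by Lemma \ref{inS} the places in $S$ contribute more than $T$ with probability $\mathrm O(1/T)$. Since $T\leq T\sqrt H/2$, the theorem follows.
\end{proof}

\subsection{Four lemmas}
For a nonzero polynomial $R$, let $R_{\uu,i}\in\kk[x_i]$ be obtained by substituting $u_j$ for $x_j$, for all $j\neq i$. Define
$$\nu_\pp(R):=\ord_\pp R(\uu)-\ord_\pp R,\qquad\nu_{\pp,i}(R):=\ord_\pp R(\uu)-\ord_\pp R_{\uu,i},$$
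with $\nu_{\pp,i}(R)=0$ if $R_{\uu,i}=0$. Then $0\leq\nu_{\pp,i}(R)\leq\nu_\pp(R)\leq\infty$. The function $\nu_\pp$ is additive in $R$ and vanishes on monomials. If $R$ is controlled and $R(\uu)\neq0$, then \eqref{mass} gives
\begin{equation}\label{total}
\sum_\pp\nu_\pp(R)\log|\pp|\ll N+H.
\end{equation}

\begin{lemma}\label{local}
Let $R\neq0$ have degree at most $\delta=\mathrm O(1)$. Let $j\geq1$ and $t=\lceil j/n\delta\rceil$.
\begin{enumerate}
\item[(i)] Conditionally on all the random variables except $m_i$, the event $\nu_{\pp,i}(R)\geq j$ has probability $\mathrm O(1/\tau^*(\pp^t))$.
\item[(ii)] We have $\PP[\nu_\pp(R)\geq j]\ll1/\tau^*(\pp^t)$ and $\PP[R(\uu)=0]\ll1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in\kk[x]$ be nonzero, of degree at most $\delta$. Extend $\ord_\pp$ to $\overline\kk$ and write $\phi=c\prod(\alpha_lx-\beta_l)$, with $\min\{\ord_\pp\alpha_l,\ord_\pp\beta_l\}=0$. If
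\begin{equation}\label{onevar}
\ord_\pp\phi(u_i)-\ord_\pp\phi>\delta(t-1),
\end{equation}
then $\ord_\pp(\alpha_lu_i-\beta_l)>t-1$ for some $l$, and this $\alpha_l$ is a unit. Two values of $u_i$ that share the same $l$ are congruent modulo $\pp^t$. So \eqref{onevar} confines $m_i$ to at most $\delta$ classes modulo $\tau_i(\pp^t)$. Taking $\phi=R_{\uu,i}$ proves (i).

For (ii), let $R^{[i]}=R(u_1,\dots,u_i,x_{i+1},\dots,x_n)$. If $\nu_\pp(R)\geq j>n\delta(t-1)$, then some $i$ has $R^{[i-1]}\neq0$ and $\ord_\pp R^{[i]}-\ord_\pp R^{[i-1]}>\delta(t-1)$. View $R^{[i-1]}$ as a polynomial in $x_{i+1},\dots,x_n$, and let $\phi\in\kk[x_i]$ be its first coefficient of least $\ord_\pp$. Then $\phi$ does not depend on $m_i$ and satisfies \eqref{onevar}. This proves the first bound. The second follows on letting $j\to\infty$.
\end{proof}

Let $R$ be irreducible and not a monomial. If its exponent vectors lie on a line, then
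\begin{equation}\label{coset}
R=c_0\,\xx^{\mathbf b}\phi(\xx^\ee),
\end{equation}
where $\ee\in\ZZ^n$ is primitive and $\phi\in\kk[x]$ is monic and irreducible, with $\phi(0)\neq0$. The variable $x_i$ occurs in $R$ exactly when $e_i\neq0$. The group $\Gamma^\ee=\{\uu^\ee:\uu\in\Gamma\}$ is infinite, because $\Gamma$ is axial.

\begin{defn}
We call $R$ \emph{special} if it has the form \eqref{coset}, and the group $\Delta$ generated by $\Gamma^\ee$ and a root $c$ of $\phi$ has rank one.
\end{defn}

\begin{lemma}\label{elim}
Let $f_1,f_2$ be coprime controlled polynomials. There are a small weight $b$ and a list of $\mathrm O(1)$ triples $(i,R,P)$ such that, for all $\uu$ and $\pp$,
\begin{equation}\label{elimineq}
\min\{\nu_\pp(f_1),\nu_\pp(f_2)\}\leq b_\pp+\sum_{(i,R,P)}\min\{\nu_\pp(R),\nu_{\pp,i}(P)\}.
\end{equation}
In each triple, $R$ and $P$ are controlled, irreducible and not monomials, and $x_i$ occurs in $P$ but not in $R$. If $R$ is special, then so is $P$.
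\end{lemma}

\begin{proof}
We first ignore the last condition and argue by induction on the number of variables that occur. By Lemma \ref{algebra}(i) and the additivity of $\nu_\pp$, we may assume that $f_1,f_2$ are irreducible and not monomials.

Let $x_i$ occur in $f_1$. Lemma \ref{algebra}(iii) gives a nonzero controlled $Q=A_1f_1+A_2f_2$ that is free of $x_i$. Hence the left side of \eqref{elimineq} is at most $\nu_\pp(Q)+b'_\pp$, for a small weight $b'$. It is also at most $\nu_\pp(f_1)=\nu_{\pp,i}(f_1)+\kappa_\pp$, where $\kappa_\pp=\ord_\pp(f_1)_{\uu,i}-\ord_\pp f_1\geq0$. Therefore
\begin{equation}\label{step}
\min\{\nu_\pp(f_1),\nu_\pp(f_2)\}\leq b'_\pp+\min\{\nu_\pp(Q),\nu_{\pp,i}(f_1)\}+\kappa_\pp.
\end{equation}
Factoring $Q$ bounds the middle term by a sum of the required kind.

The coefficients of $f_1$, as a polynomial in $x_i$, have no common factor. Let $R',R''$ be coprime integer combinations of them, as in Lemma \ref{algebra}(ii). Then $\kappa_\pp$ is at most $\min\{\nu_\pp(R'),\nu_\pp(R'')\}$ plus a small weight. These polynomials involve fewer variables, so the induction applies.

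Finally, suppose that a triple $(i,R,P)$ has $R$ special. Bound its term by $\min\{\nu_\pp(R),\nu_\pp(P)\}$, and apply \eqref{step} with $f_1=R$, $f_2=P$ and a variable $x_j$ occurring in $R$. By \eqref{coset}, the nonzero coefficients of $R$ as a polynomial in $x_j$ are monomials, so $\kappa_\pp=0$. The triple is thus replaced by triples $(j,\,\cdot\,,R)$, whose last entry is special.
\end{proof}

In each triple, $\nu_\pp(R)$ does not depend on $m_i$. So Lemmas \ref{local} and \ref{elim} give
\begin{equation}\label{codim2}
\PP[\nu_\pp(f_1)>0,\ \nu_\pp(f_2)>0]\ll\tau^*(\pp)^{-2}\quad\text{for all but $\mathrm O(H)$ primes }\pp.
\end{equation}

The next lemma improves Lemma \ref{local} by a power, for most primes.

\begin{lemma}\label{nonspecial}
Let $R$ be controlled, irreducible, not a monomial and not special. Let $H^8\leq D\leq N$. For all but $\mathrm O(D^{15/8})$ primes $\pp$ with $\tau(\pp)\geq D$,
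$$\PP[\nu_\pp(R)>0]\ll D^{-9/8}+N^{-1}.$$
\end{lemma}

\begin{proof}
\emph{Case 1: $R$ has the form \eqref{coset}.} Let $c$ be a root of $\phi$ and put $\kk'=\kk(c)$. Discard the $\mathrm O(H)$ primes above which $c$ fails to be a unit. Then $\nu_\pp(R)>0$ implies that $\uu^\ee\equiv c$ modulo some prime $\mathfrak P$ of $\kk'$ above $\pp$.

If this congruence has a solution in $\Gamma$, then $\Gamma^\ee$ and $\Delta=\langle\Gamma^\ee,c\rangle$ have the same image modulo $\mathfrak P$. Since $R$ is not special, $\Delta$ contains two independent elements of height $\mathrm O(H)$. By Lemma \ref{matthews}, after discarding $\mathrm O(HD^{27/16})=\mathrm O(D^{15/8})$ primes, this image has order greater than $D^{9/8}$.

Modulo $\mathfrak P$, let $t_j$ be the index of $\langle\ba_1^\ee,\dots,\ba_{j-1}^\ee\rangle$ in $\langle\ba_1^\ee,\dots,\ba_j^\ee\rangle$. Then $t_1\cdots t_r\gg D^{9/8}$. Given $\gamma$ and $m_{j+1},\dots,m_r$, the congruence determines $m_j$ modulo $t_j$. Its probability is therefore at most
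$$\prod_j\frac2{\min\{t_j,N\}}\ll\frac1{\min\{D^{9/8},N\}}.$$

\emph{Case 2: the exponent vectors of $R$ are not collinear.} Some $2\times2$ minor of their differences is nonzero. After renumbering, their projections to the first two coordinates are not collinear. Put $\mathbf z=(x_3,\dots,x_n)$. Then $R$ is irreducible in the ring $\mathcal L=\kk(\mathbf z)[x_1^{\pm1},x_2^{\pm1}]$.

We first identify the $\mathbf z$ for which the slice $R(x_1,x_2,\mathbf z)=0$ may contain a translate of a subtorus. For each primitive $(e_1,e_2)\in\ZZ^2$ with $|e_1|,|e_2|\leq\deg R$, choose monomial coordinates $X=x_1^{e_1}x_2^{e_2}$ and $Y$ on $\mathbb G_m^2$. Write
$$R=X^s\sum_lR_l(X,\mathbf z)Y^l,$$
where $s\in\ZZ$ and the polynomials $R_l$ are not all divisible by $X$. A common irreducible factor of the $R_l$ involving $X$ would be a nonunit of $\mathcal L$ dividing $R$. It would then be associated to $R$, making the projected exponents collinear. So there is no such factor, and Lemma \ref{algebra}(iii) gives a controlled identity
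$$\sum_lA_lR_l=Q_{e_1,e_2}(\mathbf z)\neq0.$$
Let $Q$ be the product of the $Q_{e_1,e_2}$. Discard the $\mathrm O(H)$ primes at which some nonzero coefficient of $R$, $A_l$ or $Q_{e_1,e_2}$ is not a unit.

If $\nu_\pp(Q)=0$, these identities show that $R(x_1,x_2,u_3,\dots,u_n)\bmod\pp$ vanishes identically on no curve $x_1^{e_1}x_2^{e_2}=c$, with $c\neq0$ and $(e_1,e_2)$ in our range. Larger $(e_1,e_2)$ are then excluded by degree. The slice is thus a curve in $\mathbb G_m^2$, possibly empty, no component of which is a translate of a subtorus.

The polynomials $R$ and $Q$ are coprime. By \eqref{codim2}, after discarding $\mathrm O(H)$ more primes, the probability that $\nu_\pp(R)>0$ and $\nu_\pp(Q)>0$ is $\mathrm O(D^{-2})$. Discard also the $\mathrm O(D^{9/8})$ primes of residue characteristic $p\leq\max\{D^{9/8},\deg R\}$.

Now fix all the random variables except $m_1,m_2$, and suppose that $\nu_\pp(Q)=0$. Put $l_i=\tau_i(\pp)\geq D$ for $i=1,2$. The slice meets each horizontal or vertical line in $\mathrm O(1)$ points. So if $l_1>N$ or $l_2>N$, the conditional probability of $\nu_\pp(R)>0$ is $\mathrm O(1/N)$. Otherwise $(u_1,u_2)\bmod\pp$ ranges over a translate of the group $\{x_1^{l_1}=x_2^{l_2}=1\}$, and takes each value with probability at most $4/(l_1l_2)$. By \eqref{CZcount}, the conditional probability is
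$$\ll(l_1l_2)^{-2/3}+1/p\ll D^{-9/8}.$$
This completes the proof.
\end{proof}

For special polynomials a logarithmic gain will suffice.

\begin{lemma}\label{divisors}
Let $1\leq i,j\leq n$, $M\geq1$ and $y\geq2$. There are $\mathrm O(M^2(\log y)^{-1/12})$ pairs of positive integers $L,L'\leq M$ for which some $\pp$ satisfies
$$\tau(\pp)>y,\qquad\tau_i(\pp)\mid L,\qquad\tau_j(\pp)\mid L'.$$
\end{lemma}

\begin{proof}
By symmetry we need only consider primes with $\tau_i(\pp)\leq\tau_j(\pp)$. Fix $L$. By \eqref{order1}, the number of admissible $L'$ is at most
$$\sum_{l\mid L,\ l>y}\ \sum_{\tau_i(\pp)=l}\frac Ml\ll M\,W(L),\qquad W(L):=\sum_{l\mid L,\ l>y}\frac1{\log l}.$$
It is also at most $M$, and hence is $\mathrm O(M\,W(L)^{1/2})$.

Let $\theta_Y(L)$ count the divisors of $L$ with no prime factor exceeding $Y$, and put $Y_s=y^{2^s}$. Splitting the divisors into the ranges $(Y_{s-1},Y_s]$ gives
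$$W(L)^{1/2}\leq\sum_{s\geq1}\left(\frac{2\theta_{Y_s}(L)}{\log Y_s}\right)^{1/2}.$$
We have $\theta_Y(L)^{1/2}=\sum_{l\mid L}\psi(l)$, where $\psi\geq0$ is multiplicative, with $\psi(p^t)=\sqrt{t+1}-\sqrt t$ for $p\leq Y$ and $\psi(p^t)=0$ for $p>Y$. By Mertens' theorem,
$$\frac1M\sum_{L\leq M}\theta_Y(L)^{1/2}\leq\sum_l\frac{\psi(l)}l=\prod_{p\leq Y}\left(1+\frac{\sqrt2-1}p+\mathrm O(p^{-2})\right)\ll(\log Y)^{\sqrt2-1}.$$
The number of pairs is therefore $\ll M^2\sum_{s\geq1}(2^s\log y)^{\sqrt2-3/2}$. Finally, $3/2-\sqrt2>1/12$.
\end{proof}

\subsection{Proof of the key theorems}
Apply Lemma \ref{elim} to $f$ and $g$. As some coefficient of $f$ equals $1$, we have $\mu_\pp\leq\nu_\pp(f)$. Also $\mu_\pp\leq\nu_\pp(g)+|\ord_\pp g|$. After enlarging the small weight $b$, it follows that
\begin{equation}\label{master}
\mu_\pp\leq\min\{\nu_\pp(f),b_\pp\}+\sum_{(i,R,P)}\min\{\nu_\pp(R),\nu_{\pp,i}(P)\}.
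\end{equation}
Let $\Omega$ be the event that $R(\uu)\neq0$ for every triple. Its complement has probability $\mathrm O(1/N)$, by Lemma \ref{local}.

\begin{proof}[Proof of Theorem \ref{keyA}]
Let $\delta$ bound all the degrees in \eqref{master}. To a pair $(\pp,j)$ with $j\geq1$, attach $\qq=\pp^{\lceil j/n\delta\rceil}$. Each $\qq$ arises from $\mathrm O(1)$ pairs.

By Lemma \ref{local}(ii), the first term of \eqref{master} contributes to $\EE[\mathbf 1_\Omega G_y]$ at most a constant times
$$\sum_\pp\sum_{j\leq b_\pp}\frac{\log|\pp|}{\tau^*(\qq)}.$$
The pairs with $\tau(\qq)\leq\sqrt H$ give $\mathrm O(\sqrt H)$, by \eqref{order2}. The others have $\tau^*(\qq)\geq\sqrt H$, so they give at most $H^{-1/2}\sum b_\pp\log|\pp|\ll\sqrt H$.

By Lemma \ref{local}(i), a triple $(i,R,P)$ contributes at most a constant times
$$\sum_{\tau(\pp)\leq y}\ \sum_{j\geq1}\frac{\log|\pp|}{\tau^*(\qq)}\,\PP[j\leq\nu_\pp(R)<\infty].$$
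By \eqref{total}, the pairs with $\tau(\qq)\geq N$ give $\mathrm O((N+H)/N)=\mathrm O(\sqrt H)$. By Lemma \ref{local}(ii), the others give at most a constant times
$$\sum_{\substack{\qq=\pp^t\\ \tau(\pp)\leq y,\ \tau(\qq)<N}}\frac{\Lambda(\qq)}{\tau(\qq)^2}.$$
This is $\mathrm O(\log N)$, by \eqref{order2}. It is also $\mathrm O(\log y)$, as we now check. The terms with $\tau(\qq)\leq y^2$ give $\mathrm O(\log y)$. For a single $\pp$, the terms with $D<\tau(\qq)\leq2D$ give $\mathrm O(1/D)$, by the last bound in \eqref{order1}. So each of the $\mathrm O(y^2)$ primes with $\tau(\pp)\leq y$ gives $\mathrm O(y^{-2})$ through its terms with $\tau(\qq)>y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{keyB}]
We may work on $\Omega$. By Lemma \ref{local}, the first term of \eqref{master} is positive for some $\pp$ with $\tau(\pp)>y$ with probability $\mathrm O(H/y)=\mathrm O(y^{-7/8})$. It remains to bound, for a single triple, the probability of the event
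$$\mathcal E:\qquad0<\nu_\pp(R)<\infty\ \text{ and }\ \nu_{\pp,i}(P)>0\ \text{ for some $\pp$ with }\tau(\pp)>y.$$

Suppose first that $R$ is not special. Put $\pi(\pp)=\PP[0<\nu_\pp(R)<\infty]$. Lemma \ref{local}(i) gives
$$\PP[\mathcal E]\ll\sum_{\tau(\pp)>y}\frac{\pi(\pp)}{\tau^*(\pp)}.$$
If $\tau(\pp)\geq N$, then $|\pp|>N$. Since $H\leq N$, \eqref{total} shows that the sum of $\pi(\pp)$ over these primes is $\mathrm O(N/\log N)$. They contribute $\mathrm O(1/\log N)$.

Split the other primes into ranges $D<\tau(\pp)\leq2D$, where $D=2^sy<N$. A range contains $\mathrm O(D^2/\log D)$ primes. Apply Lemma \ref{nonspecial}, and use $\pi(\pp)\ll1/D$ for its exceptions. The range contributes
$$\ll\frac1D\left(\frac{D^2}{\log D}\bigl(D^{-9/8}+N^{-1}\bigr)+\frac{D^{15/8}}D\right)\ll D^{-1/8}+\frac D{N\log D}.$$
Summing over $D$, we obtain $\PP[\mathcal E]\ll y^{-1/8}+1/\log N\ll1/\log y$.

Suppose now that $R$, and hence $P$, is special. Let $\ee$, $c$ and $\Delta$ be the data attached to $P$. The group $\Delta$ has rank one and lies in a field of bounded degree. So it is generated by a root of unity and one further element. It contains $a_i^{e_i}$, with $e_i\neq0$, so this element has bounded height. By Northcott's theorem there are only $\mathrm O(1)$ possibilities for $\Delta$, and the index $w$ of $\langle a_i^{e_i}\rangle$ in $\Delta$ is bounded.

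Define an integer $L=L(\uu)$ by
$$(\uu^\ee/c)^w=a_i^L.$$
Comparing heights gives $|L|\ll N+H\ll N$. Since a power of $c$ is an $S$-unit, $\nu_\pp(P)>0$ implies that $\uu^\ee\equiv c$ modulo a prime above $\pp$, and therefore that $\tau_i(\pp)\mid L$. In the same way, a variable $x_j$ occurring in $R$ gives an integer $L'\ll N$ such that $\nu_\pp(R)>0$ implies $\tau_j(\pp)\mid L'$.

Fix all the random variables except $m_i$ and $m_j$. Then $L'$ is a nonconstant affine function of $m_j$ alone, because $x_i$ does not occur in $R$. The function $L$ is affine, and the coefficient of $m_i$ in it is $we_i\neq0$. Thus $(L,L')$ takes each value with probability $\mathrm O(N^{-2})$, and $LL'=0$ with probability $\mathrm O(1/N)$. Lemma \ref{divisors}, applied to $|L|$ and $|L'|$, now gives $\PP[\mathcal E]\ll(\log y)^{-1/12}$.
\end{proof}

\section{Limiting distributions and the GCD problem for linear recurrence sequences}\label{applications}

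In this section the polynomials and recurrences are fixed, and constants may depend on them. Call a function with values in $[0,\infty]$ \emph{tight} if the upper density of the set where it exceeds $j$ tends to $0$ as $j\to\infty$.

\begin{proof}[Proof of Theorem \ref{law}]
Let $\dd(\uu)$ be the ideal generated by $f(\uu)$ and $g(\uu)$, and let $|\dd(\uu)|\leq\infty$ be its index in $\Osh_{\kk,S}$. Divide $f$ and $g$ by a nonzero coefficient of $f$, and form $G_\infty$ for the resulting pair. Then $\log|\dd(\uu)|\leq G_\infty+\mathrm O(1)$. By \eqref{finitepart}, the set where $|\dd(\uu)|>j$ has upper density $\epsilon_j\ll(\log j)^{-1/13}$. In particular, $|\dd(\uu)|$ is tight.

If $|\dd(\uu)|\leq j$, then $j!\in\dd(\uu)$. So the sets
$$\{\uu:\dd(\uu)=\dd\}\qquad\text{and}\qquad\{\uu:\dd(\uu)+(j!)=\dd\}$$
differ by a set of upper density at most $\epsilon_j$. The second is a union of cosets of a subgroup of finite index, and has density $\delta_j(\dd)$ by \S\ref{random}. The upper and lower densities of the first are therefore within $\epsilon_j$ of $\delta_j(\dd)$. Hence $\delta(\dd)$ exists and equals $\lim_j\delta_j(\dd)$. Finally, $1-\epsilon_j\leq\sum_{|\dd|\leq j}\delta(\dd)\leq1$.
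\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
An integer recurrence is eventually periodic modulo every integer. By the argument just given, it therefore suffices to prove that the greatest common divisors in question are tight. We may do this on each residue class of the indices modulo a fixed $q$. Let $\kk$ contain all the roots and coefficients, and let $q$ be the number of roots of unity in $\kk$.

(i) Write $F(m)=\sum_{i=1}^sc_i\alpha_i^m$. The $q$th powers of the ratios of the roots generate an infinite cyclic group $\langle a\rangle$. By non-degeneracy, we can number the roots so that $\alpha_i^q=\alpha_1^qa^{l_i}$, with $0=l_1<\dots<l_s$. Then
$$F(qm+\ell)=\alpha_1^{qm}\phi(a^m),\qquad\phi(x)=\sum_ic_i\alpha_i^\ell x^{l_i},\qquad\phi(0)\neq0.$$
Similarly, $G(qn+\ell')=\beta_1^{qn}\psi(b^n)$. Choose $S$ so that all the roots and coefficients are $S$-units. The polynomials $\phi(x_1)$ and $\psi(x_2)$ are coprime, and $\langle a\rangle\times\langle b\rangle$ is axial. So the part of the greatest common divisor outside $S$ is tight, by \eqref{finitepart}.

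Let $v\in S$ be a finite place. By hypothesis some root, say of $F$, is a unit at $v$. The maximum of $|\alpha_i|_v$ is attained at $i=1$ or $i=s$. Replacing $a$ by $a^{-1}$ if necessary, we may assume that $|\alpha_1|_v=1$. Lemma \ref{inS}, applied to $\phi/\phi(0)$, then shows that $-\log|F(qm+\ell)|_v$ is tight. As $S$ is finite, (i) follows.

(ii) In the same way, $F_i(qm+\ell_i)=\phi_i(a_i^m)$, where $a_i$ is a product of integer powers of the roots and has infinite order. By non-degeneracy, $\phi_i$ is a nonconstant Laurent polynomial. The map $(\phi_1,\dots,\phi_n)\colon\mathbb G_m^n\to\mathbb A^n$ has finite fibers. So the common zeros of
$$f(\phi_1(x_1),\dots,\phi_n(x_n))\qquad\text{and}\qquad g(\phi_1(x_1),\dots,\phi_n(x_n))$$
have codimension at least two in $\mathbb G_m^n$. After multiplication by suitable monomials, these two Laurent polynomials become coprime polynomials.

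Let $S$ consist of the archimedean places and those dividing $M$. The monomials take $S$-unit values on $\langle a_1\rangle\times\dots\times\langle a_n\rangle$. Applying \eqref{finitepart} to this axial group shows that the prime-to-$M$ part of the greatest common divisor is tight.
\end{proof}

\end{document}
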